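\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{hypotheses}[lemma]{Hypotheses}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\trho}{\tilde{\rho}}

\begin{document}

\title{Fixed Point Theorems for Nonexpansive Mappings on Geodesic Metric Spaces with Reflexive Charts}
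\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Let $X$ be a complete hyperbolic metric space in which each point has a neighbourhood that is bi-Lipschitz equivalent to a subset of a reflexive Banach space. We prove that every nonexpansive self-mapping of a nonempty, bounded, closed and convex subset of $X$ has a fixed point. The same holds for commuting families and for groups of isometries. No uniform convexity, normal structure or compactness is assumed. The proof rests on a local-to-global theorem: the bounded, closed and convex subsets of such a space have the intersection property which characterises reflexivity among Banach spaces. As an application, the Bruhat--Tits fixed point theorem holds on every Cartan--Hadamard manifold modelled on a reflexive Banach space.
\end{abstract}

\section{Introduction}

Let $C$ be a nonempty, bounded, closed and convex subset of a Banach space or, more generally, of a geodesic metric space $(X,\rho)$. A basic problem of metric fixed point theory is to decide when every mapping $f\colon C\to C$ which is \emph{nonexpansive}, meaning that
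\[
\rho(f(x),f(y))\leq\rho(x,y)\qquad(x,y\in C),
\]
has a fixed point. In 1965 F.~E.~Browder~\cite{Bro} and D.~G\"ohde~\cite{Goh} proved that this is so in uniformly convex Banach spaces, and W.~A.~Kirk~\cite{Kir} proved it in reflexive spaces with normal structure. An example of D.~E.~Alspach~\cite{Als} in $L_1[0,1]$ shows that weak compactness of $C$ is not enough.

If one asks only about typical mappings, no such assumptions are needed. F.~S.~De Blasi and J.~Myjak~\cite{DM} showed that in any Banach space the nonexpansive self-mappings of $C$ without a fixed point form a $\sigma$-porous set. S.~Reich and A.~J.~Zaslavski~\cite{RZ} obtained corresponding results in hyperbolic spaces. Banach's theorem does not account for this: C.~Bargetz, M.~Dymond and S.~Reich~\cite{BDR} proved that the strict contractions are themselves $\sigma$-porous, in a class of geodesic spaces containing all hyperbolic spaces. These results do not say in which spaces mappings without fixed points actually occur.

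For Banach spaces, a decisive step was taken in 2026, when OpenAI~\cite{OAI} removed the hypothesis of normal structure from Kirk's theorem. The argument has been extended to weakly compact convex sets in spaces with the Radon--Nikod\'ym property by R.~Tanaka~\cite{Tan} and in renormings of $c_0$ by C.~S.~Barroso~\cite{Bar}. Consequences for group actions are drawn in~\cite{Bor}. These results are set in linear spaces, and the proof in~\cite{OAI} relies on weak compactness, norming functionals and Mazur's lemma.

In geodesic spaces, the existing theory follows Kirk's original pattern; see~\cite{Tak,GR,FN}. One assumes that decreasing families of bounded, closed and convex sets have nonempty intersection, and one assumes normal structure. In practice both properties are derived from some form of uniform convexity, as in~\cite{Kel}. For instance, C.~Conde and G.~Larotonda~\cite{CL} obtain nearest points and the Bruhat--Tits theorem on nonpositively curved Banach--Finsler manifolds whose tangent norms are $p$-uniformly convex.

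In this paper we replace both assumptions by one condition which is local and invariant under bi-Lipschitz changes of the metric. We require only that small balls admit bi-Lipschitz embeddings into reflexive Banach spaces. The embeddings need not respect geodesics, their images may be arbitrary sets, and their distortions need not be bounded. Under this condition we prove the intersection property, and we obtain fixed points for nonexpansive mappings, commuting families and groups of isometries. The theorem of~\cite{OAI} is the case of a reflexive space with its linear segments. We reprove it along the way rather than use it.

Several ideas in Section~5 come from~\cite{OAI}: mappings built from $f$ almost fix approximate fixed points; these points can be chosen far from a compact set of limits prescribed in advance; and they can be substituted into a convex combination one at a time, with summable errors. There are three obstacles to using these ideas in a geodesic space. There is no weak compactness to start from. Iterated convex combinations of finitely many points need not form a totally bounded set. Finally, a single geodesic cannot contradict the existence of a nonlinear embedding. We overcome the first two with a nonlinear Mazur lemma in which the complexity of the convex combinations is controlled (Proposition~\ref{prop:mazur}). For the third we construct a variant of M.~I.~Ostrovskii's thick families of geodesics~\cite{Ost}.

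Section~2 collects the background and Section~3 contains the main results. The two principal theorems are proved in Sections~4 and~5. Section~6 applies them to manifolds.

\section{Preliminaries and notations}

All Banach spaces are real. We write $\overline{B}(x,r)$ for a closed ball.

\subsection{Hyperbolic spaces}

We use the version of the Reich--Shafrir definition~\cite{RS} adopted in~\cite{BDR}.

\begin{definition}
Let $(X,\rho)$ be a metric space with a family $\F$ of metric segments such that any $x,y\in X$ are the endpoints of exactly one $[x,y]\in\F$, and subsegments of members of $\F$ belong to $\F$. Denote by $x\oplus_t y$ the point of $[x,y]$ at distance $t\rho(x,y)$ from $x$. The space is \emph{hyperbolic} if
\begin{equation}\label{eq:hyp}
\rho(x\oplus_t y,\,x'\oplus_t y')\leq(1-t)\rho(x,x')+t\rho(y,y')
\end{equation}
for all $x,y,x',y'\in X$ and $t\in[0,1]$.
\end{definition}

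Convex subsets of normed spaces and Busemann convex spaces are hyperbolic. Convexity of sets and functions always refers to $\F$, but isometries are not required to preserve $\F$. By~\eqref{eq:hyp}, the functions $\rho(\cdot,x)$ are convex, and so are balls and closures of convex sets. The condition on subsegments gives
\begin{equation}\label{eq:cons}
(x\oplus_s z)\oplus_t(x\oplus_{s'}z)=x\oplus_{(1-t)s+ts'}z.
\end{equation}

\subsection{Means and terms}

A \emph{mean} is a formal expression built from symbols by finitely many operations $\oplus_t$. A symbol has \emph{height} $0$, and the height of $A\oplus_tB$ exceeds the larger of the heights of $A$ and $B$ by one. The \emph{weight} of a symbol in a mean is the coefficient it would have if the mean were evaluated in a vector space. If the symbols of a mean $W$ have weights $p_i$, then
\begin{equation}\label{eq:mean}
\rho\big(W(y_1,\dots,y_k),W(y'_1,\dots,y'_k)\big)\leq\sum_{i}p_i\,\rho(y_i,y_i'),\qquad W(y,\dots,y)=y.
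\end{equation}
By~\eqref{eq:cons}, every mean in two symbols $x,z$ defines the same mapping as $x\oplus_s z$, where $s$ is the weight of $z$.

Let $\Sc$ be a family of nonexpansive self-mappings of a bounded, closed and convex set $K$. A \emph{term} is an expression built from symbols by the operations $\oplus_t$ and the members of $\Sc$, each of which adds one to the height. A term in one symbol defines a nonexpansive mapping. Terms of bounded height in finitely many symbols and mappings come in finitely many shapes, and are Lipschitz in the parameters $t$. Hence, once the symbols are given values, the values of such terms form a compact set.

The closure of the set of values of all terms at $x\in K$ is the smallest closed, convex, $\Sc$-invariant set containing $x$. It is separable if $\Sc$ is countable. We call $K$ \emph{minimal} if it is nonempty and has no proper nonempty, closed, convex, $\Sc$-invariant subset.

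\subsection{Reflexive charts}

\begin{definition}
A metric space $X$ \emph{has reflexive charts} if each point has a neighbourhood $U$ for which there are a reflexive Banach space $E$, a constant $L$ and a mapping $\Theta\colon U\to E$ with
\begin{equation}\label{eq:chart}
\rho(x,y)\leq\|\Theta(x)-\Theta(y)\|\leq L\rho(x,y)\qquad(x,y\in U).
\end{equation}
\end{definition}

We need three standard properties of a reflexive space $E$; see~\cite[Chapters~5 and~6]{BL} and~\cite{DU}.
\begin{enumerate}[(R1)]
\item Lipschitz mappings from $[0,1]^N$ into $E$ are differentiable almost everywhere.
\item For every nonempty bounded $A\subseteq E$ and $\varepsilon>0$ there are $\ell\in E^*$ of norm one and $\alpha>0$ such that $\{a\in A\colon\ell(a)>\sup_A\ell-\alpha\}$ has diameter at most $\varepsilon$.
\item The Bochner space $L_2(\mu;E)$ is reflexive for every probability measure $\mu$.
\end{enumerate}
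We also use Ekeland's principle~\cite{Eke} in the following form. If $\Lambda$ is continuous and bounded below on a complete metric space $Z$, $\zeta_0\in Z$ and $\theta>0$, then some $\zeta_*\in Z$ satisfies $\Lambda(\zeta_*)\leq\Lambda(\zeta_0)$ and $\Lambda(\zeta_*)\leq\Lambda(\zeta)+\theta\dist(\zeta,\zeta_*)$ for all $\zeta\in Z$.

\section{Main results}

The following assumptions are in force throughout Sections~4 and~5.

\begin{hypotheses}\label{hyp}
Let $X$ be a complete hyperbolic space with reflexive charts, and let $C\subseteq X$ be nonempty, bounded, closed and convex.
\end{hypotheses}

\begin{theorem}\label{thm:main}
Under Hypotheses~\ref{hyp}, every nonexpansive mapping $f\colon C\to C$ has a fixed point. More generally, a family $\Sc$ of nonexpansive self-mappings of $C$ has a common fixed point in each of the following cases:
\begin{enumerate}[(a)]
\item the members of $\Sc$ commute;
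\item $\Sc$ is a group of bijective isometries of $C$.
\end{enumerate}
\end{theorem}

Thus, in these spaces, the $\sigma$-porous set of mappings without fixed points is empty. The first half of the proof is of independent interest.

\begin{theorem}\label{thm:intersection}
Under Hypotheses~\ref{hyp}, every family of closed and convex subsets of $C$ with the finite intersection property has nonempty intersection.
\end{theorem}

On unbounded domains, it suffices to have one bounded orbit.

\begin{corollary}\label{cor:orbit}
Let $X$ be a complete hyperbolic space with reflexive charts. Every nonexpansive mapping $f\colon X\to X$ with a bounded orbit has a fixed point, and so does every group of bijective isometries of $X$ with a bounded orbit.
\end{corollary}

\begin{proof}
Let $O$ be the bounded orbit of $x_0$ and put $c=\diam O$. In the two cases, respectively, apply Theorem~\ref{thm:main} to
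\[
\Big\{x\colon\limsup_n\rho(x,f^n(x_0))\leq c\Big\}\quad\text{and}\quad\Big\{x\colon\sup_{y\in O}\rho(x,y)\leq c\Big\}.
\]
These sets contain $x_0$ and are bounded, closed, convex and invariant.
\end{proof}

No larger class of Banach spaces can be allowed as targets of the charts.

\begin{corollary}
A Banach space $E$ is reflexive if and only if every nonempty, bounded, complete hyperbolic space which embeds bi-Lipschitzly into $E$ has the fixed point property for nonexpansive mappings.
\end{corollary}

\begin{proof}
One implication follows from Theorem~\ref{thm:main}. The other is an elementary linear construction, for which we claim no novelty. If $E$ is not reflexive, it contains a bounded basic sequence $(e_j)$ with $\ell(e_j)=1$ for all $j$ and some $\ell\in E^*$; see~\cite{Pel,Sin}. Let $P_n$ be the basis projections of its closed span, with $P_0=0$. The operators $Q_nh=h-P_nh+\ell(P_nh)e_{n+1}$ are uniformly bounded, $Q_0=\id$, and $Q_nQ_m=Q_{\max\{n,m\}}$. Hence they are nonexpansive for the equivalent norm $\sup_{n\geq0}\|Q_nh\|$. The mapping $\sum_{n\geq1}2^{-n}Q_n$ preserves the bounded, closed and convex set $\{\sum_jt_je_j\colon t_j\geq0,\ \sum_jt_j=1\}$. It strictly decreases the first nonzero coordinate of each point of this set, so it fixes none of them.
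\end{proof}

\begin{example}
Let $Y$ be reflexive with a normalised $1$-unconditional basis, and fix a point $o$ of the hyperbolic plane $(\mathbb{H}^2,d)$. Let $X$ consist of the sequences $(x_i)$ in $\mathbb{H}^2$ with $(d(x_i,o))_i\in Y$, and put $\rho(x,y)=\|(d(x_i,y_i))_i\|_Y$. With coordinatewise segments, $X$ is a complete hyperbolic space. Applying $\exp_o^{-1}$ in each coordinate embeds bounded subsets of $X$ bi-Lipschitzly into $Y\oplus Y$, so Theorem~\ref{thm:main} applies. Since $X$ contains a convex isometric copy of $Y$, it need not have normal structure.
\end{example}

\begin{remark}
\begin{enumerate}[(i)]
\item H\"older charts do not suffice, however close the exponent is to one. On Alspach's set $\{g\in L_1[0,1]\colon0\leq g\leq2,\ \int g=1\}$ we have $\|g-h\|_1\leq\|g-h\|_p\leq2\|g-h\|_1^{1/p}$ for every $p>1$.
\item Hyperbolic spaces cannot be replaced by the weakly hyperbolic spaces of~\cite{BDR}, as the antipodal mapping of $\mathbb{S}^2$ shows.
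\item We do not know whether all complete $\mathrm{CAT}(0)$ spaces have reflexive charts, so we do not claim that Theorem~\ref{thm:main} contains the uniformly convex theory.
\end{enumerate}
\end{remark}

\section{Proof of Theorem~\ref{thm:intersection}}

Fix a closed and convex set $K\subseteq C$ and a sequence $(z_n)$ in $K$. We shall show that means of arbitrarily late members of this sequence come close to a single point. For use in Section~5, we must also control the way in which the early members enter these means.

Consider means $S$ in the symbols $x,z_1,z_2,\dots$, regarded as mappings $K\to K$ of the variable $x$. Let $1-\beta(S)$ be the weight of $x$. By~\eqref{eq:mean}, $S$ is $(1-\beta(S))$-Lipschitz and moves points by at most $\beta(S)\diam K$. Composition means substitution for $x$, so that
\[
\beta(S'\circ S)=\beta(S)+\beta(S')(1-\beta(S)).
\]
Let $S^{<i}$ be the mean obtained from $S$ by replacing every $z_j$ with $j\geq i$ by a new variable $z$.

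\begin{definition}\label{def:adm}
The mean $S$ belongs to $\A_n$ if it contains no $z_j$ with $j<n$ and, for every $i\geq n$, there are $s\in[0,1]$ and a mean $U$ in $x,z,z_1,\dots,z_{i-1}$ of height at most $2(i-n)$ such that
\[
S^{<i}(x,z)=U(x,z)\oplus_s z\qquad(x,z\in K).
\]
Let $B_n\subseteq K$ be the set of values of those means in $\A_n$ which do not contain $x$, and put
\[
\varphi_n=\dist(\cdot,B_n),\qquad\varphi=\sup_n\varphi_n.
\]
\end{definition}

\begin{lemma}\label{lem:adm}
\begin{enumerate}[(i)]
\item We have $x,z_n\in\A_n$ and $\A_{n+1}\subseteq\A_n$. If $S,S'\in\A_{n+1}$, then $S\oplus_tS'\in\A_n$.
\item If $S\in\A_n$, there is $m$ such that $S'\circ S\in\A_n$ for all $S'\in\A_m$. It depends only on $n$, the height of $S$ and the largest index occurring in $S$.
\item The $1$-Lipschitz functions $\varphi_n$ increase to $\varphi$, and $\varphi$ is convex.
\item Given $n$, a compact set $H\subseteq K$ and $\varepsilon>0$, there is $m$ such that
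\[
\varphi_n(S(x))\leq(1-\beta(S))\varphi_n(x)+\varepsilon\qquad(x\in H,\ S\in\A_m).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $S$ contains no $z_j$ with $j<n$, then $S^{<n}$ is a mean in $x,z$, so the requirement for $i=n$ holds automatically. For $i>n$ and $S,S'\in\A_{n+1}$, the mapping $(S\oplus_tS')^{<i}$ is given by a mean of height at most $2(i-n-1)+2$. The other assertions are immediate.

(ii) Choose $m>n$ beyond all indices in $S$ and such that $2(m-n)$ is at least the height of $S$. Let $S'\in\A_m$. For $n\leq i\leq m$ we have
\[
(S'\circ S)^{<i}=S^{<i}\oplus_{s'}z=(U\oplus_sz)\oplus_{s'}z=U\oplus_{s''}z
\]
by~\eqref{eq:cons}, where $U$ is the mean associated with $S$ and $i$. For $i>m$ we have $(S'\circ S)^{<i}=U'(S(x),z)\oplus_sz$, where $U'$ is associated with $S'$ and $i$. The height of $U'(S(x),z)$ is at most $2(i-m)+2(m-n)$.

(iii) By (i), the sets $B_n$ decrease and $\varphi_n(x\oplus_ty)\leq(1-t)\varphi_{n+1}(x)+t\varphi_{n+1}(y)$. Let $n\to\infty$.

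(iv) Choose finitely many $b\in B_n$ so that each $x\in H$ satisfies $\rho(x,b)<\varphi_n(x)+\varepsilon$ for one of them. By (ii), there is $m$ such that $S(b)\in B_n$ for all these $b$ and all $S\in\A_m$. Now use the Lipschitz constant of $S$.
\end{proof}

\begin{proposition}\label{prop:mazur}
We have $\inf_K\varphi=0$.
\end{proposition}

In a Banach space, $B_n$ contains the convex hull of $\{z_j\colon j>n\}$, and the proposition is Mazur's lemma. In general we argue by contradiction. We build a Lipschitz mapping of an infinite-dimensional cube into one chart such that $\varphi_n$ decreases along the $k$th coordinate when $k\geq n$, while $\varphi$ hardly decreases along any coordinate. Differentiation then produces the pattern excluded by James's criterion for reflexivity~\cite{Jam}.

Rescale the metric so that $\diam K\leq1$. Let $\G_k$ be the complete space of continuous mappings $[0,1]^k\to K$ with the supremum metric $\rho_\infty$, where $\G_0=K$. For $G\in\G_k$ write $SG=S\circ G$ and put
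\[
\Phi(G)=\int_{[0,1]^k}\varphi(G(s))\,ds.
\]
The function $\Phi$ is convex and $1$-Lipschitz. We call $G$ \emph{$\lambda$-stable} if for every $\varepsilon>0$ there is $n$ such that
\[
\Phi(SG)+\lambda\beta(S)\geq\Phi(G)-\varepsilon\qquad(S\in\A_n).
\]
Since $|\Phi(SG)-\Phi(G)|\leq\beta(S)\leq1$ and $\beta(z_n)=1$, these $\lambda$ form a closed half-line $[\lambda(G),\infty)$ with $|\lambda(G)|\leq1$. The next lemma adds a coordinate to $G$ while almost preserving stability.

\begin{lemma}\label{lem:step}
Let $G\in\G_{k-1}$, $\lambda=\lambda(G)$, $\lambda^+=\max\{\lambda,0\}$ and $\eta,\theta\in(0,1)$. For every sufficiently small $\tau>0$ and every $m$, there are $S\in\A_m$ with $\beta(S)=\tau$ and $G^+\in\G_k$ which satisfy the following conditions, where $\widetilde G(s,t)=G(s)\oplus_tS(G(s))$:
\begin{enumerate}[(i)]
\item $\Phi(SG)\geq\Phi(G)-(\lambda+\eta)\tau$;
\item $\rho_\infty(G^+,\widetilde G)\leq\eta\tau$, and $G^+$ is a uniform limit of mappings $S'\widetilde G$ with $S'$ nonexpansive;
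\item $\lambda(G^+)\leq\lambda^++2\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varepsilon=\eta\theta/2$. As $G$ is not $(\lambda-\varepsilon)$-stable, there are $a>0$ and means $R_n\in\A_n$, $n\in\N$, with
\[
\Phi(R_nG)+(\lambda-\varepsilon)\beta(R_n)<\Phi(G)-a.
\]
This forces $\beta(R_n)\geq a/3$. Let $0<\tau\leq a/3$ and choose $n\geq m$ so that
\begin{equation}\label{eq:stable}
\Phi(S'G)+\lambda\beta(S')\geq\Phi(G)-\varepsilon\tau\qquad(S'\in\A_n).
\end{equation}
Define $S=x\oplus_{\tau/\beta(R_{n+2})}R_{n+2}\in\A_{n+1}$. Then $\beta(S)=\tau$, and~\eqref{eq:stable} gives (i). The means $S_t=x\oplus_tS$ belong to $\A_n$ and satisfy $\beta(S_t)=t\tau$ and $\widetilde G(\cdot,t)=S_tG$. Convexity of $\Phi$ gives $\Phi(S_tG)\leq\Phi(G)-(\lambda-\varepsilon)t\tau$, whence
\[
\Phi(\widetilde G)\leq\Phi(G)-(\lambda-\varepsilon)\tau/2.
\]
By Lemma~\ref{lem:adm}(ii), there is $n'$ such that $S'\circ S_t\in\A_n$ for all $S'\in\A_{n'}$ and all $t$. Apply~\eqref{eq:stable} to $S'\circ S_t$ and integrate over $t$. This yields
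\[
\Phi(S'\widetilde G)+\lambda\tau/2+\lambda(1-\tau/2)\beta(S')\geq\Phi(G)-\varepsilon\tau.
\]
The last two inequalities imply
\begin{equation}\label{eq:almost}
\Phi(S'\widetilde G)+\lambda^+\beta(S')\geq\Phi(\widetilde G)-\eta\theta\tau\qquad(S'\in\A_{n'}).
\end{equation}

Let $Z$ be the closure of $\{(S'\widetilde G,\beta(S'))\colon S'\in\A_{n'}\}$ in $\G_k\times[0,1]$ with the maximum metric. Apply Ekeland's principle, with parameter $\theta$ and initial point $(\widetilde G,0)$, to the function
\[
\Lambda(H,\beta)=\Phi(H)+(\lambda^++\theta)\beta.
\]
Let $(G^+,\beta_0)$ be the resulting point. From $\Lambda(G^+,\beta_0)\leq\Phi(\widetilde G)$ and~\eqref{eq:almost} we get $\beta_0\leq\eta\tau$. Every $(H,\beta)\in Z$ satisfies $\rho_\infty(H,\widetilde G)\leq\beta$, so (ii) follows.

To prove (iii), let $\varepsilon'>0$ and choose $S'\in\A_{n'}$ with $(S'\widetilde G,\beta(S'))$ within $\varepsilon'$ of $(G^+,\beta_0)$. Choose $n''$ such that $S''\circ S'\in\A_{n'}$ for all $S''\in\A_{n''}$. For such $S''$, the point $(S''S'\widetilde G,\beta(S''\circ S'))$ of $Z$ is within $\beta(S'')+\varepsilon'$ of $(G^+,\beta_0)$, and its first component is within $\varepsilon'$ of $S''G^+$. Ekeland's inequality at this point therefore gives
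\[
\Phi(G^+)\leq\Phi(S''G^+)+\varepsilon'+(\lambda^++2\theta)(\beta(S'')+\varepsilon').
\]
Since $\varepsilon'$ was arbitrary, $G^+$ is $(\lambda^++2\theta)$-stable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mazur}]
Suppose that $\delta=\inf_K\varphi>0$ and put $\eta=\delta/30$. Ekeland's principle gives $x_0\in K$ with $\varphi(y)\geq\varphi(x_0)-\eta\rho(y,x_0)$ on $K$. Thus $G_0=x_0$ satisfies $\lambda(G_0)\leq\eta$. Choose $R\in(0,\eta]$ such that a chart $\Theta$, with values in $E$, is defined on $\overline{B}(x_0,R)$. Choose $n_1$ with $\varphi_{n_1}(x_0)\geq\delta-\eta$. Then $\varphi_n\geq\delta-2\eta$ on this ball for all $n\geq n_1$.

For $k=1,2,\dots$ apply Lemma~\ref{lem:step} to $G_{k-1}$ with $\theta=2^{-k}\eta$, and denote the resulting objects by $\tau_k$, $S_k$, $\widetilde G_k$ and $G_k$. We require $\tau_1\leq R/4$ and $\tau_{k+1}\leq\eta\tau_k$. Having chosen $\tau_k$, we use Lemma~\ref{lem:adm}(iv) to take $m$ so large that
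\begin{equation}\label{eq:decrease}
\varphi_n(S_k(x))\leq(1-\tau_k)\varphi_n(x)+\eta\tau_k
\end{equation}
for all $n\leq k$ and all $x$ in the range of $G_{k-1}$. By Lemma~\ref{lem:step}(iii), $\lambda(G_k)\leq3\eta$ for all $k$.

Regard these mappings as defined on $[0,1]^\N$, equipped with the product $\mu$ of Lebesgue measures. Since $\rho_\infty(G_k,G_{k-1})\leq2\tau_k$, they take values in $\overline{B}(x_0,R)$ and converge uniformly to a mapping $G$ with
\begin{equation}\label{eq:close}
\rho_\infty(G,\widetilde G_k)\leq\eta\tau_k+4\tau_{k+1}\leq5\eta\tau_k.
\end{equation}
Induction using Lemma~\ref{lem:step}(ii) shows that $\rho(G(s),G(s'))\leq\sum_k\tau_k|s_k-s_k'|$.

For a $1$-Lipschitz function $\psi$ on $K$ put
\[
\alpha_k(\psi)=\frac1{\tau_k}\int\partial_k(\psi\circ G)\,d\mu=\frac1{\tau_k}\int\big(\psi\circ G|_{s_k=1}-\psi\circ G|_{s_k=0}\big)\,d\mu.
\]
By~\eqref{eq:close}, this differs by at most $10\eta$ from $\tau_k^{-1}\int(\psi\circ S_kG_{k-1}-\psi\circ G_{k-1})\,d\mu$. Hence Lemma~\ref{lem:step}(i) and~\eqref{eq:decrease} give
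\begin{equation}\label{eq:pattern}
\begin{aligned}
\lim_{n\to\infty}\alpha_k(\varphi_n)=\alpha_k(\varphi)&\geq-14\eta&&\text{for all }k,\\
\alpha_k(\varphi_n)\leq-\delta+13\eta&=-17\eta&&\text{for }n_1\leq n\leq k.
\end{aligned}
\end{equation}

By (R1), the functions $v_k=\tau_k^{-1}\partial_k(\Theta\circ G)$ are defined almost everywhere, and they form a bounded sequence in $L_2(\mu;E)$. Let $c_1,\dots,c_N$ be real numbers. When the coordinates beyond the $N$th are fixed, both $\Theta\circ G$ and $\varphi_n\circ G$ are differentiable almost everywhere on $[0,1]^N$. We have $|\varphi_n(x)-\varphi_n(y)|\leq\|\Theta(x)-\Theta(y)\|$ by~\eqref{eq:chart}. Differentiating in the direction $(c_k/\tau_k)_{k\leq N}$ and integrating, we obtain
\[
\Big|\sum_{k\leq N}c_k\alpha_k(\varphi_n)\Big|\leq\Big\|\sum_{k\leq N}c_kv_k\Big\|_{L_2(\mu;E)}.
\]
By the Hahn--Banach theorem, there are functionals $\ell_n$ on $L_2(\mu;E)$ of norm at most one with $\ell_n(v_k)=\alpha_k(\varphi_n)$ for all $k$. Using (R3), let $v$ be a weak cluster point of $(v_k)$ and let $\ell$ be a weak$^*$ cluster point of $(\ell_n)$. The first line of~\eqref{eq:pattern} gives $\ell(v_k)\geq-14\eta$, so $\ell(v)\geq-14\eta$. The second gives $\ell_n(v)\leq-17\eta$ for $n\geq n_1$, so $\ell(v)\leq-17\eta$. This is a contradiction.
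\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intersection}]
After adding finite intersections, we may assume that the family $(C_\iota)$ is directed downwards. We first show that $r=\sup_\iota\dist(\cdot,C_\iota)$ has infimum zero on $C$. Suppose that $r>\delta>0$ on $C$. We choose points $z_n\in C_{\iota_n}$ recursively. Let $H_n$ be the compact set of values of the means of height at most $n$ in $z_1,\dots,z_{n-1}$. By compactness and directedness, we can choose $C_{\iota_n}$ inside the previously chosen sets so that $\dist(\cdot,C_{\iota_n})>\delta$ on $H_n$. The closure $K$ of $\bigcup_nH_n$ is convex and contains all $z_n$. Since $B_n\subseteq C_{\iota_n}$, we have $\varphi\geq\delta$ on $K$, contrary to Proposition~\ref{prop:mazur}.

Now choose $x_1\in C$ with $r(x_1)<1/2$ and intersect $C$ and all the $C_\iota$ with $\overline{B}(x_1,1/2)$. The new sets are again nonempty, closed, convex and directed downwards. Repeating this with radii $2^{-k}$, we obtain points $x_k$ with $\rho(x_{k+1},x_k)\leq2^{-k}$ and $r(x_k)<2^{-k}$. Their limit belongs to every $C_\iota$.
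\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We begin with a substitute for weak limits. For a nonempty, closed and convex set $K\subseteq C$, equip $\widetilde K=K^\N$ with the pseudometric $\trho(x,y)=\limsup_l\rho(x_l,y_l)$. We identify $K$ with the constant sequences. The operations $\oplus_t$ and nonexpansive self-mappings of $K$ act on $\widetilde K$ coordinatewise, and~\eqref{eq:mean} remains true for $\trho$.

\begin{lemma}\label{lem:limit}
There is a mapping $V\colon\widetilde K\to K$ which fixes the points of $K$ and satisfies $\rho(Vx,Vy)\leq\trho(x,y)$.
\end{lemma}

\begin{proof}
Consider the set of all mappings $\pi\colon\widetilde K\to K$, with pointwise operations $\oplus_t$. Let $A_n$ be the convex hull of the evaluations $x\mapsto x_l$, $l\geq n$. By Zorn's lemma, the sets $A_n$ belong to a maximal family $\mathfrak A$ of convex sets with the finite intersection property. This family is closed under finite intersections and contains every convex set which meets all its members.

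For $x\in\widetilde K$, use Theorem~\ref{thm:intersection} to choose $Vx$ in the closure of $\{\pi(x)\colon\pi\in A\}$ for every $A\in\mathfrak A$. Then $\{\pi\colon\rho(\pi(x),Vx)<\varepsilon\}\in\mathfrak A$ for all $\varepsilon>0$. Consequently, given $x$, $y$, $n$ and $\varepsilon$, some $\pi\in A_n$ is within $\varepsilon$ of $V$ at both $x$ and $y$. Every $\pi\in A_n$ fixes the points of $K$ and satisfies $\rho(\pi(x),\pi(y))\leq\sup_{l\geq n}\rho(x_l,y_l)$. Both assertions follow.
\end{proof}

The main step is the following statement about minimal sets.

\begin{proposition}\label{prop:minimal}
Let $K\subseteq C$ be minimal for a countable family $\Sc$ of nonexpansive mappings. Assume that one of the following holds:
\begin{enumerate}[(A)]
\item there is $u\in\widetilde K$ with $\trho(f(u),u)=0$ for all $f\in\Sc$;
\item $\Sc$ is a group of bijective isometries of $K$.
\end{enumerate}
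Then $K$ is a singleton.
\end{proposition}

Suppose that $K$ is not a singleton. We may write $\Sc=\{f_1,f_2,\dots\}$ with $f_1=\id$, allowing repetitions. To treat both cases together, we introduce the following notation.
\begin{itemize}
\item In case (A), $\Gamma=\{\id\}$ and $d(y)=\sum_k2^{-k}\rho(f_k(y),y)$.
\item In case (B), $\Gamma=\Sc$, $d=0$, and $u$ is any constant sequence.
\end{itemize}
In both cases $d(u_l)\to0$.

\subsection{A diametral sequence}

We adapt the lemma of K.~Goebel and L.~A.~Karlovitz; see~\cite{GK}. The function
\[
r(x)=\lim_{\varepsilon\to0^+}\sup\{\rho(x,y)\colon y\in K,\ d(y)\leq\varepsilon\}
\]
is convex and $1$-Lipschitz. It satisfies $r(f_k(x))\leq r(x)$: in case (A) because $\rho(f_k(x),y)\leq\rho(x,y)+2^kd(y)$, and in case (B) because $f_k$ is onto. Its sublevel sets are therefore closed, convex and invariant, so $r$ is constant. The constant is positive, since otherwise $(u_l)$ would converge to every point of $K$. Rescale the metric so that $r=1$. In case (B) this means that $\diam K=1$. In both cases,
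\begin{equation}\label{eq:junk}
\trho(v,x)\leq1\qquad(v\in\Gamma u,\ x\in K).
\end{equation}

For every compact $H\subseteq K$ and $\varepsilon>0$ there is $y\in K$ with $d(y)\leq\varepsilon$ and $|\rho(x,y)-1|\leq\varepsilon$ for all $x\in H$. Indeed, it is enough to treat a finite set $\{x_1,\dots,x_N\}$. Let $\bar x$ be a mean of these points with equal weights, and let $\eta>0$. If $d(y)$ is small enough, then $\rho(x_j,y)\leq1+\eta$ for all $j$. Among such $y$ we can choose one with $\rho(\bar x,y)\geq1-\eta$. Then $\sum_j\rho(x_j,y)\geq N(1-\eta)$, so each summand is at least $1-2N\eta$.

We now choose points $z_n\in K$ recursively. Let $T_n\subseteq\widetilde K$ be the set of values of those terms in $u,z_1,\dots,z_{n-1}$ which have height at most $2n$ and involve only $f_1,\dots,f_n$. It is compact for $\trho$, so
\[
H_n=\bigcup_{k\leq n}f_k(V(T_n))
\]
is compact in $K$. Choose $z_n$ such that
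\begin{equation}\label{eq:fresh}
d(z_n)\leq2^{-n}\qquad\text{and}\qquad|\rho(x,z_n)-1|\leq2^{-n}\quad(x\in H_n).
\end{equation}
Let $D\subseteq K$ be the set of values of terms in $z_1,z_2,\dots$. It is convex and invariant, hence dense. Each point of $D$ lies in $H_n$ for all large $n$.

\subsection{Edges and diamonds}

\begin{definition}
Let $0<p\leq1$. A \emph{$p$-gate} is a $p$-Lipschitz mapping $Q\colon\widetilde K\to\widetilde K$, given by a term in a variable $y$ and $u,z_1,z_2,\dots$, for which there are $\gamma\in\Gamma$ and $\kappa\geq0$ with
\begin{equation}\label{eq:gate}
\trho(Q(y),\gamma y)\leq1-p+\kappa2^{-n}\qquad(n\in\N,\ y\in\Gamma z_n).
\end{equation}
An \emph{edge} is a triple $(a,b,p)$ with $a=VQ(v)$ and $b=VQ(c)$, where $Q$ is a $p$-gate, $v\in\Gamma u$ and $c\in D$.
\end{definition}

By~\eqref{eq:junk}, every edge satisfies $\rho(a,b)\leq p$.

\begin{lemma}\label{lem:gates}
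Every $f\in\Sc$ is a $1$-gate. A mean in $y$ and elements of $\Gamma u\cup D$, in which $y$ has weight $p>0$, is a $p$-gate. The composition of a $p$-gate and a $p'$-gate is a $pp'$-gate.
\end{lemma}

\begin{proof}
In case (A) we have $\rho(f_k(z_n),z_n)\leq2^{k-n}$, and in case (B) we take $\gamma=f$. This proves the first assertion.

For $c\in D$ there is $\kappa$ such that $\rho(c,y)\leq1+\kappa2^{-n}$ for all $n$ and $y\in\Gamma z_n$. This follows from~\eqref{eq:fresh} in case (A) and from $\diam K=1$ in case (B). Together with~\eqref{eq:mean} and~\eqref{eq:junk}, it gives the second assertion, with $\gamma=\id$.

Finally, let $Q,Q'$ be gates with data $p,\gamma,\kappa$ and $p',\gamma',\kappa'$. For $y\in\Gamma z_n$,
\[
\trho(QQ'(y),\gamma\gamma'y)\leq p\,\trho(Q'(y),\gamma'y)+\trho(Q(\gamma'y),\gamma\gamma'y)\leq1-pp'+(\kappa+\kappa')2^{-n}.\qedhere
\]
\end{proof}

A \emph{diamond of side $q$} is a quadruple $(a,m,m',b)$ such that $(a,m,q)$, $(m,b,q)$, $(a,m',q)$ and $(m',b,q)$ are edges. Its \emph{width} is $\rho(m,m')$. An \emph{$\varepsilon$-chain of length $p$ from $a$ to $b$} is a finite sequence of diamonds $(a_i,m_i,m_i',b_i)$, $i=1,\dots,N$, with sides $q_i$ and widths $w_i$, such that
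\[
\sum_i2q_i=p,\qquad\sum_iw_i\geq\frac p4,\qquad\rho(a,a_1)+\sum_{i<N}\rho(b_i,a_{i+1})+\rho(b_N,b)\leq\varepsilon p.
\]

\begin{lemma}\label{lem:chain}
For every edge $(a,b,p)$ and $\varepsilon>0$, there is an $\varepsilon$-chain of length $p$ from $a$ to $b$.
\end{lemma}

\begin{proof}
Let $D_\varepsilon$ consist of those $c\in D$ such that, for every $p$, every $p$-gate $Q$ and every $v\in\Gamma u$, there is an $\varepsilon$-chain of length $p$ from $VQ(v)$ to $VQ(c)$. We show that $D_\varepsilon$ is convex, invariant and nonempty. By minimality it is then dense. As $VQ$ is $p$-Lipschitz, it follows that $D_{2\varepsilon}=D$, which proves the lemma.

\emph{Convexity.} Let $c_1,c_2\in D_\varepsilon$ and $0<t<1$. The $(1-t)p$-gate $y\mapsto Q(y\oplus_tv)$ provides a chain from $VQ(v)$ to $VQ(c_1\oplus_tv)$. The $tp$-gate $y\mapsto Q(c_1\oplus_ty)$ provides a chain from there to $VQ(c_1\oplus_tc_2)$. Their concatenation is an $\varepsilon$-chain of length $p$.

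\emph{Invariance.} Let $c\in D_\varepsilon$ and $f\in\Sc$. Put $v'=v$ in case (A) and $v'=f^{-1}(v)$ in case (B). Then $\trho(f(v'),v)=0$, so the gate $Q\circ f$ and the point $v'$ provide a chain from $VQ(v)$ to $VQ(f(c))$.

\emph{Nonemptiness.} Apply Proposition~\ref{prop:mazur} to $K$ and $(z_n)$. Since $D$ is dense, there is $o\in D$ with $\varphi(o)<\varepsilon$. We claim that $o\in D_\varepsilon$. Fix a $p$-gate $Q$, with $\gamma$ and $\kappa$ as in~\eqref{eq:gate}, and $v\in\Gamma u$. Fix terms representing $Q$, $o$ and $v$, and choose $n$ so large that
\begin{itemize}
\item these terms involve only $u,z_1,\dots,z_{n-1}$ and $f_1,\dots,f_n$, besides the variable of $Q$, and the sum of their heights is at most $n$;
\item $\gamma^{-1}\in\{f_1,\dots,f_n\}$ and $(\kappa+2)2^{1-n}\leq p/4$.
\end{itemize}
As $\varphi_n(o)<\varepsilon$, there is a mean $W\in\A_n$ in $z_n,\dots,z_M$ whose value is within $\varepsilon$ of $o$. Let $p_i$ be the weight of $z_i$ in $W$. For $n\leq i\leq M+1$ define the elements
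\[
W_i=W(z_n,\dots,z_{i-1},v,\dots,v),\qquad O_i=W(o,\dots,o,v,\dots,v)
\]
of $\widetilde K$, where in both expressions $v$ replaces $z_i,\dots,z_M$. Put
\[
\xi_{j,i}=VQ(O_j\oplus_{1/2}W_i).
\]
Then $\xi_{n,n}=VQ(v)$ and $\rho(\xi_{M+1,M+1},VQ(o))\leq\varepsilon p$.

If $p_i=0$, then $\xi_{i,i}=\xi_{i+1,i+1}$. If $p_i>0$, then
\[
(\xi_{i,i},\ \xi_{i+1,i},\ \xi_{i,i+1},\ \xi_{i+1,i+1})
\]
is a diamond of side $q_i=pp_i/2$. Indeed, each of the four edges arises by changing the entry in position $i$ of one copy of $W$ from $v$ to $o$ or to $z_i$. Regarding this entry as the variable gives a $q_i$-gate by Lemma~\ref{lem:gates}. We have $\sum_i2q_i=p$, so it remains to estimate the widths.

By Definition~\ref{def:adm}, $W_i$ is the value of a mean of height at most $2(i-n)+1$ in $v,z_1,\dots,z_{i-1}$. Moreover, $O_{i+1}=o\oplus_sv$ for some $s$. Our choice of $n$ therefore ensures that $Q(O_{i+1}\oplus_{1/2}W_i)\in T_i$. Hence $\gamma^{-1}\xi_{i+1,i}\in H_i$, and~\eqref{eq:fresh} yields
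\[
\rho(\xi_{i+1,i},\gamma z_i)\geq1-2^{-i}.
\]
On the other hand, $z_i$ has weight $p_i/2$ in $O_i\oplus_{1/2}W_{i+1}$. The remaining entries are $v$, $o$ and points $z_j$ with $j<i$, and these are within $1+2^{-i}$ of $z_i$ by~\eqref{eq:junk} and~\eqref{eq:fresh}. Using~\eqref{eq:gate}, we get
\begin{align*}
\rho(\xi_{i,i+1},\gamma z_i)&\leq p\,\trho(O_i\oplus_{1/2}W_{i+1},z_i)+\trho(Q(z_i),\gamma z_i)\\
&\leq p(1-p_i/2+2^{-i})+1-p+\kappa2^{-i}\leq1-q_i+(\kappa+1)2^{-i}.
\end{align*}
Thus the diamond with index $i$ has width at least $q_i-(\kappa+2)2^{-i}$. The widths add up to at least $p/2-(\kappa+2)2^{1-n}\geq p/4$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minimal}]
Fix $x_0\in D$ and a chart $\Theta$ satisfying~\eqref{eq:chart} on $\overline{B}(x_0,R)$. Let $\E$ be the set of edges $(a,b,p)$ with $\rho(x_0,a)+p<R$. It is nonempty, as the gates $y\mapsto x_0\oplus_py$ with $p<R/2$ show. The \emph{slopes} $(\Theta(b)-\Theta(a))/p$ of these edges have norm at most $L$. By (R2), there are a functional $\ell$ of norm one and $\alpha>0$ with the following property: if $\sigma$ is the supremum of $\ell$ over all slopes, then the slopes on which $\ell>\sigma-\alpha$ form a set of diameter at most $1/4$.

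Consider a diamond $(a,m,m',b)$ of side $q$ and width $w$ whose edges lie in $\E$. We claim that
\begin{equation}\label{eq:loss}
\ell(\Theta(b)-\Theta(a))\leq2q\sigma-\frac\alpha2\Big(w-\frac q4\Big).
\end{equation}
This is clear if $w\leq q/4$. If $w>q/4$, the slopes of $(a,m,q)$ and $(a,m',q)$ differ by more than $1/4$, so $\ell\leq\sigma-\alpha$ on one of them. Following that side of the diamond, we bound the left-hand side of~\eqref{eq:loss} by $2q\sigma-\alpha q$. Since $w\leq2q$, the claim follows.

Now take any $(a,b,p)\in\E$ and an $\varepsilon$-chain of length $p$ from $a$ to $b$. Each edge $(a',b',q)$ of the chain satisfies $\rho(a,a')+q\leq(1+\varepsilon)p$, so it belongs to $\E$ when $\varepsilon$ is small. Summing~\eqref{eq:loss} over the chain and including the gaps, we obtain
\[
\ell(\Theta(b)-\Theta(a))\leq p\sigma-\frac\alpha2\Big(\frac p4-\frac p8\Big)+L\varepsilon p.
\]
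Letting $\varepsilon\to0^+$, we see that $\ell\leq\sigma-\alpha/16$ on every slope. This contradicts the definition of $\sigma$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:intersection} and Zorn's lemma, every family of nonexpansive self-mappings of $C$ has a minimal set.

\emph{One mapping.} Let $K$ be minimal for $f$ and let $x_0\in K$. The strict contraction $y\mapsto f(y)\oplus_{1/l}x_0$ has a fixed point $u_l\in K$, and $\rho(f(u_l),u_l)\leq\diam(K)/l$. Proposition~\ref{prop:minimal}(A) shows that $K$ consists of a fixed point.

\emph{Finitely many commuting mappings.} We use R.~E.~Bruck's retraction argument~\cite{Bru}. Assume the theorem for $k$ commuting mappings, and let $f_1,\dots,f_{k+1}$ commute. Passing to an invariant subset, we may assume that $C$ has a dense sequence $(x_i)$. Let $A$ be the set of common fixed points of $f_1,\dots,f_k$, and let $\mathcal{N}$ be the set of nonexpansive self-mappings of $C$ which fix each point of $A$. With $V$ from Lemma~\ref{lem:limit} for $K=C$, every sequence $(P_l)$ in $\mathcal{N}$ gives an element $x\mapsto V((P_lx)_l)$ of $\mathcal{N}$.

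Consider the quantity $\sum_{i,j}2^{-i-j}\rho(Px_i,Px_j)$ on $\mathcal{N}$. Applying $V$ to a minimising sequence along which every summand converges, we find a minimiser $P\in\mathcal{N}$. For $P'\in\mathcal{N}$, passing from $P$ to $P'P$ increases no summand. By minimality and continuity,
\[
\rho(P'Px,P'Py)=\rho(Px,Py)\qquad(x,y\in C).
\]
For $x\in C$, the set $\{P'Px\colon P'\in\mathcal{N}\}$ is convex and invariant under $f_1,\dots,f_k$. It is closed because $V$ maps a convergent sequence to its limit. Hence it contains a point $a=P'Px\in A$, and
\[
\rho(Px,a)=\rho(Px,Pa)=\rho(P'Px,P'Pa)=0.
\]
Thus $P$ retracts $C$ onto $A$. Since $f_{k+1}(A)\subseteq A$, a fixed point of $f_{k+1}\circ P$ lies in $A$ and is fixed by $f_{k+1}$.

\emph{Countable families.} Let $K$ be minimal. In case (a), let $u_l\in K$ be a common fixed point of the first $l$ mappings and apply Proposition~\ref{prop:minimal}(A). In case (b), apply Proposition~\ref{prop:minimal}(B).

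\emph{Arbitrary families.} Let $K$ be minimal and suppose that it contains two distinct points. The values of terms at any one point of $K$ are dense in $K$, and each term involves finitely many mappings. By countably many successive enlargements, we therefore obtain a countable set $D_0\subseteq K$ containing the two points and a countable subfamily $\Sc_0$, which is a subgroup in case (b), with two properties. First, $D_0$ is closed under $\Sc_0$ and under $\oplus_t$ for rational $t$. Second, for all $x,y\in D_0$, the point $y$ is a limit of values at $x$ of terms using only $\Sc_0$.

The closure of $D_0$ is convex and $\Sc_0$-invariant, so it contains a common fixed point $\xi$ of $\Sc_0$. Terms using only $\Sc_0$ are nonexpansive and fix $\xi$. Hence $\rho(y,\xi)\leq\rho(x,\xi)$ for all $x,y\in D_0$. Letting $x\to\xi$ gives $D_0=\{\xi\}$, a contradiction.
\end{proof}

\section{An application to manifolds of seminegative curvature}

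Following K.-H.~Neeb~\cite{Nee}, we consider Banach manifolds with a spray and a compatible tangent norm which is invariant under parallel transport. Such a manifold has \emph{seminegative curvature} if the differentials of its exponential mappings are invertible and do not decrease norms. It is a \emph{Cartan--Hadamard manifold} if, in addition, it is simply connected and complete.

On a Cartan--Hadamard manifold $M$, every exponential mapping is a diffeomorphism by~\cite[Theorem~1.10]{Nee}, and the geodesics of the spray minimise length. J.~Lawson and Y.~Lim~\cite{LL} proved that the distance between two such geodesics is a convex function; see also~\cite[Section~2]{CL}. Thus these geodesics make $M$ a complete hyperbolic space. A compatible tangent norm is locally uniformly equivalent to the norm of a manifold chart, so manifold charts are locally bi-Lipschitz. Consequently, $M$ has reflexive charts whenever its model space is reflexive.

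\begin{corollary}\label{cor:CH}
Let $M$ be a Cartan--Hadamard manifold modelled on a reflexive Banach space.
\begin{enumerate}[(i)]
\item Every nonexpansive mapping $M\to M$ with a bounded orbit has a fixed point.
\item Every group of bijective isometries of $M$ with a bounded orbit has a fixed point.
\item Every lower semicontinuous convex function on a closed and convex subset of $M$, with a nonempty bounded sublevel set, attains its infimum. In particular, each point has a nearest point in every nonempty, closed and convex set, and every nonempty bounded set has a circumcentre.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (i) and (ii) follow from Corollary~\ref{cor:orbit}. For (iii), apply Theorem~\ref{thm:intersection} to the nonempty bounded sublevel sets.
\end{proof}

Conde and Larotonda~\cite{CL} prove (ii), and the existence and uniqueness of nearest points and circumcentres, for $p$-uniformly convex tangent norms. They relate these results to~\cite[Problem~1.3(2)]{Nee}. Corollary~\ref{cor:CH} gives existence without any condition on the tangent norms beyond reflexivity. Uniqueness cannot be expected at this level of generality, since it already fails in normed planes.

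\begin{remark}
Smoothness is inessential here. By the metric Cartan--Hadamard theorem~\cite[Theorem~II.4.1]{BH}, a complete, simply connected length space whose metric is locally convex in the sense of Busemann is globally Busemann convex. If it also has reflexive charts, then Theorems~\ref{thm:main} and~\ref{thm:intersection} apply to it. Apart from completeness and simple connectedness, all the hypotheses on the space are then local.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Als} D.~E. Alspach. A fixed point free nonexpansive map. \emph{Proc. Amer. Math. Soc.}, 82 (1981):423--424.

\bibitem{BDR} C.~Bargetz, M.~Dymond, and S.~Reich. Porosity results for sets of strict contractions on geodesic metric spaces. arXiv:1602.05230 (2016).

\bibitem{Bar} C.~S. Barroso. Every Banach space isomorphic to $c_0$ has the weak fixed point property. arXiv:2612.09234 (2026).

\bibitem{BL} Y.~Benyamini and J.~Lindenstrauss. \emph{Geometric Nonlinear Functional Analysis}. American Mathematical Society, Providence, RI (2000).

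\bibitem{Bor} S.~Borzdy\'nski. Lau's fixed point problem for elementary amenable groups and finite left amenable semigroups. arXiv:2611.19666 (2026).

\bibitem{BH} M.~R. Bridson and A.~Haefliger. \emph{Metric Spaces of Non-positive Curvature}. Springer, Berlin (1999).

\bibitem{Bro} F.~E. Browder. Nonexpansive nonlinear operators in a Banach space. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 54 (1965):1041--1044.

\bibitem{Bru} R.~E. Bruck. A common fixed point theorem for a commuting family of nonexpansive mappings. \emph{Pacific J. Math.}, 53 (1974):59--71.

\bibitem{CL} C.~Conde and G.~Larotonda. Manifolds of semi-negative curvature. \emph{Proc. Lond. Math. Soc. (3)}, 100 (2010):670--704. arXiv:0810.4562.

\bibitem{DM} F.~S. de~Blasi and J.~Myjak. Sur la porosit\'e de l'ensemble des contractions sans point fixe. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 308 (1989):51--54.

\bibitem{DU} J.~Diestel and J.~J. Uhl. \emph{Vector Measures}. American Mathematical Society, Providence, RI (1977).

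\bibitem{Eke} I.~Ekeland. On the variational principle. \emph{J. Math. Anal. Appl.}, 47 (1974):324--353.

\bibitem{FN} A.~Fern\'andez-Le\'on and A.~Nicolae. Best proximity pair results for relatively nonexpansive mappings in geodesic spaces. arXiv:1306.0358 (2013).

\bibitem{GK} K.~Goebel and W.~A. Kirk. \emph{Topics in Metric Fixed Point Theory}. Cambridge University Press, Cambridge (1990).

\bibitem{GR} K.~Goebel and S.~Reich. \emph{Uniform Convexity, Hyperbolic Geometry, and Nonexpansive Mappings}. Marcel Dekker, New York (1984).

\bibitem{Goh} D.~G\"ohde. Zum Prinzip der kontraktiven Abbildung. \emph{Math. Nachr.}, 30 (1965):251--258.

\bibitem{Jam} R.~C. James. Weak compactness and reflexivity. \emph{Israel J. Math.}, 2 (1964):101--119.

\bibitem{Kel} M.~Kell. Uniformly convex metric spaces. arXiv:1406.3215 (2014).

\bibitem{Kir} W.~A. Kirk. A fixed point theorem for mappings which do not increase distances. \emph{Amer. Math. Monthly}, 72 (1965):1004--1006.

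\bibitem{LL} J.~Lawson and Y.~Lim. Metric convexity of symmetric cones. \emph{Osaka J. Math.}, 44 (2007):795--816.

\bibitem{Nee} K.-H. Neeb. A Cartan--Hadamard theorem for Banach--Finsler manifolds. \emph{Geom. Dedicata}, 95 (2002):115--156.

\bibitem{OAI} OpenAI. Fixed points of nonexpansive maps in reflexive Banach spaces. Preprint, \texttt{github.com/openai/math} (September 24, 2026).

\bibitem{Ost} M.~I. Ostrovskii. Radon--Nikod\'ym property and thick families of geodesics. arXiv:1306.5807 (2013).

\bibitem{Pel} A.~Pe{\l}czy\'nski. A note on the paper of I.~Singer ``Basic sequences and reflexivity of Banach spaces''. \emph{Studia Math.}, 21 (1962):371--374.

\bibitem{RS} S.~Reich and I.~Shafrir. Nonexpansive iterations in hyperbolic spaces. \emph{Nonlinear Anal.}, 15 (1990):537--558.

\bibitem{RZ} S.~Reich and A.~J. Zaslavski. Two porosity theorems for nonexpansive mappings in hyperbolic spaces. \emph{J. Math. Anal. Appl.}, 433 (2016):1220--1229.

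\bibitem{Sin} I.~Singer. Basic sequences and reflexivity of Banach spaces. \emph{Studia Math.}, 21 (1962):351--369.

\bibitem{Tak} W.~Takahashi. A convexity in metric space and nonexpansive mappings, I. \emph{K\=odai Math. Sem. Rep.}, 22 (1970):142--149.

\bibitem{Tan} R.~Tanaka. Reading OpenAI's fixed-point argument in reflexive Banach spaces: Ordered trees, finite switching, and an RNP extension. Expository note (October 16, 2026), as cited in~\cite{Bar}.

\end{thebibliography}
\end{document}
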